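\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\MET}{E_T^{\text{mis}}}

\begin{document}

\title{Extending the Twin Higgs Discovery Reach with Displaced Twin $Z$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Fraternal Twin Higgs model the heavy Higgs boson $H$ often decays to twin $Z$ bosons, which produce showers of long-lived glueballs. Predictions for this mode have relied on an assumed glueball final state. We prove a lower bound on its acceptance in searches for a displaced vertex and missing energy. The bound holds for any production kinematics and any hadronization with a given mean visible energy fraction $\kappa_E$. We evaluate it for the high luminosity LHC, taking $\kappa_E=0.5$ and a vertex efficiency of 25\% per event. With the missing energy cut and the ten-event discovery criterion previously applied to $H\to hh$, the reach in the twin top mass rises from at most 520 GeV to about 750 GeV. Lowering the cut from 250 to 150 GeV raises it to 1 TeV. We also derive a floor on the signal that is independent of the heavy Higgs mass. With the lower cut and a twin top mass of 600 GeV, the exclusion reach in $m_H$ has no upper end. The calculation is analytic, and the vertex efficiency and background level are inputs.
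\end{abstract}

\maketitle

\section{Introduction\label{s.intro}}

The Higgs boson~\cite{discovery} is light, yet the Large Hadron Collider (LHC) has found none of the colored particles that were expected to keep it so. The twin Higgs mechanism~\cite{TH} reconciles these facts by placing the top partner in a sector that is neutral under the Standard Model (SM) gauge group. Its minimal version, the fraternal twin Higgs (FTH)~\cite{FTH}, has no light twin quarks. The lightest twin hadron is then a scalar glueball $G_0$, which decays through the Higgs portal~\cite{Juknevich} and leaves a displaced vertex (DV). Decays of the light Higgs $h$ to glueballs are a promising probe~\cite{CV}, and CMS has used them to exclude twin top masses $m_T$ up to 350 GeV~\cite{CMSdj}.

The mechanism also predicts a heavy Higgs $H$, which is hard to find in prompt channels~\cite{Ahmed,CKNV}. The latest projection for the high luminosity (HL) LHC, made in the mirror model, reaches $m_H=1.2$ TeV at the lowest allowed symmetry breaking scale~\cite{Burdman}. Kilic, Najjari, and Verhaaren (KNV)~\cite{KNV} proposed to look for $H\to hh\to b\bar bG_0G_0$ in the ATLAS search for a DV with missing transverse energy $\MET$~\cite{ATLAS17}. That signal is suppressed by the small branching fraction of $h$ to glueballs. Their discovery region lies where the light Higgs rates are reduced by at least 10\%, which corresponds to $m_T\lesssim520$ GeV.

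A much larger source of glueballs is the decay of $H$ to twin $Z$ bosons, $H\to Z_BZ_B$~\cite{FTH,VLTH,Ahmed}. The closest study to ours is that of Alipour-Fard, Craig, Gori, Koren, and Redigolo~\cite{second}. They represented the glueballs from $H$ decay by a pair of long-lived particles, and with zero background projected sensitivity up to about $m_H=2.5$ TeV. A real $Z_B$ decay gives several glueballs, many of which escape. Neither their number nor their momenta can be computed from first principles, so the trigger efficiency is uncertain. Hadronization models exist for showers started by gluons~\cite{GlueShower,Batz}, and have recently been applied to DV signals of quirks~\cite{Forsyth}. They do not describe the unbreakable quark--antiquark string made in a $Z_B$ decay.

In this work we bound the $\MET$ acceptance of $H\to Z_BZ_B$ without a hadronization model. Only the mean visible energy fraction of a $Z_B$ shower is needed. If this fraction fluctuates little, events with one hadronic and one invisible $Z_B$ have large $\MET$. If it fluctuates strongly, events with two hadronic $Z_B$ are unbalanced. Both topologies are familiar from semi-visible jets~\cite{SVJ}. The new result is an inequality which shows that they cannot both be suppressed. We also keep the full line shape. Off-shell production of Goldstone bosons grows with energy~\cite{offshell}, and we use this to obtain a floor on the signal as $m_H\to\infty$.

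Section~\ref{s.model} gives the production rate of twin $Z$ pairs. In Sec.~\ref{s.glue} we describe their decays and derive the acceptance bound. Section~\ref{s.exp} turns the bound into HL-LHC event counts and compares them with earlier work. We conclude in Sec.~\ref{s.con}.

\section{Twin $Z$ Production in the Twin Higgs Scenario\label{s.model}}

We use the scalar potential and spectrum of Ref.~\cite{KNV}, with details in Appendix~\ref{a.model}. The labels $A$ and $B$ denote the SM and twin sectors. Their vacuum expectation values are $v_A=246$ GeV and $v_B=v_A\cot\vartheta$. Thus $m_T=m_t\cot\vartheta$ and $m_{Z_B}=m_Z\cot\vartheta=0.527\,m_T$, for $m_t=173$ GeV. The scalar mass eigenstates are $h=h_A\cos\alpha-h_B\sin\alpha$ and $H=h_A\sin\alpha+h_B\cos\alpha$, with
\begin{equation}
\sin^2\alpha=\sin^2\vartheta-\frac{m_h^2\cos2\vartheta}{m_H^2-m_h^2}.\label{e.alpha}
\end{equation}
Our $\alpha$ is the angle $\vartheta-\theta$ of Ref.~\cite{KNV}. The light Higgs rates scale as $\cos^2\alpha$, so a 10\% deficit requires $\sin^2\vartheta>0.1$, or $m_T<3m_t$.

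The twin $Z$ couples to the SM only through $h_B$. The rate for a pair of invariant mass $M=\sqrt s$ therefore factorizes, at leading electroweak order and to all orders in QCD:
\begin{equation}
\frac{d\sigma}{ds}=\sigma_\text{SM}(M)\,|\Delta(s)|^2\,\frac{s^2\,\phi(m_{Z_B}^2/s)}{32\pi^2v_B^2},\qquad
\phi(r)=\sqrt{1-4r}\,(1-4r+12r^2).\label{e.rate}
\end{equation}
Here $\sigma_\text{SM}(M)$ is the cross section for a narrow SM Higgs of mass $M$. The last factor is $M/\pi$ times the width for $h_B\to Z_BZ_B$ at that mass. The $h_A$--$h_B$ propagator is
\begin{equation}
\Delta(s)=\frac{\sin\alpha\cos\alpha\,(m_H^2-m_h^2)}{(s-m_h^2)(s-m_H^2+i\gamma s)},\qquad
\gamma\equiv\frac{\Gamma_H}{m_H}=S\,\frac{m_H^2\cos^2\alpha}{32\pi v_B^2}.\label{e.prop}
\end{equation}
It contains $h$ exchange, $H$ exchange, and their interference. The number $S$, given in Eq.~\eqref{e.S}, counts the open decay channels and tends to 7 at large $m_H$. We use the running width of Ref.~\cite{Seymour}, which preserves the low energy limit of the Goldstone amplitude.

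\section{Properties of Twin $Z$ Decays\label{s.glue}}

With light twin leptons, the width of $Z_B$ to twin bottom quarks relative to its leptonic width is
\begin{equation}
\frac{B}{1-B}=4\sqrt{1-4r}\,\big[0.12\,(1+2r)+0.25\,(1-4r)\big],\qquad r=\frac{m_{b_B}^2}{m_{Z_B}^2},
\end{equation}
where $B$ is the hadronic branching fraction. Like KNV, we take the twin bottom heavy enough that $G_0$ is the lightest hadron. We also take $m_{b_B}\le0.28\,m_{Z_B}$. Then $0.5\le B\le0.6$, and $2B(1-B)\ge0.48$.

The leptonic decays are invisible. In a hadronic decay the quarks remain joined by a string, radiate glueballs, and annihilate~\cite{KL,FTH}. The width formula of Refs.~\cite{Juknevich,KNV} gives the $G_0$ a decay length
\begin{equation}
c\tau\approx15\text{ mm}\left(\frac{30\text{ GeV}}{m_0}\right)^7\left(\frac{m_T}{700\text{ GeV}}\right)^4
\end{equation}
from the twin top loop, where $m_0$ is its mass. A heavy twin bottom doubles the amplitude. We consider $c\tau\sim10$ mm, which with both loops means $m_0\approx24$--32 GeV for $m_T=600$--1000 GeV. Essentially every $G_0$ then decays before the calorimeters. As in Ref.~\cite{KNV}, the heavier glueballs are taken to escape.

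\subsection{The Visible Momentum}

Let $P_\text{vis}$ be the total four-momentum of the visible products of a hadronic $Z_B$ decay. In the $Z_B$ rest frame, define
\begin{equation}
\kappa_E=\langle P^0_\text{vis}\rangle/m_{Z_B}.
\end{equation}
Rotational invariance makes $\kappa_E$ and $B$ independent of the spin state. We assume that the decay conserves CP. Since CP leaves the spin unchanged and reverses $\bm P_\text{vis}$, we have $\langle\bm P_\text{vis}\rangle=0$ for each spin state.

In the rest frame of the pair, each $Z_B$ has energy $E=M/2$ and momentum $p=(E^2-m_{Z_B}^2)^{1/2}$. Let $k_\parallel$ be the component of $\bm P_\text{vis}$ along the direction of its parent. For each helicity,
\begin{equation}
\langle k_\parallel\rangle=\kappa_E\,p,\qquad k_\parallel\le k_\text{max}\equiv\frac{E+p}{2}.\label{e.moments}
\end{equation}
The first relation follows from a boost. The second holds because the visible energy is at least $k_\parallel$, the invisible energy is at least $p-k_\parallel$, and the two add to $E$. Equation~\eqref{e.moments} is all that the acceptance bound uses about hadronization.

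The value of $\kappa_E$ is a nonperturbative input. KNV take half of the glueballs in a shower to be $G_0$. The thermal weights $(2J+1)m^{3/2}e^{-m/T}$ with $T\approx m_0/6.3$~\cite{Batz} and lattice masses~\cite{Chen} give a $G_0$ fraction of about 0.5 by number and 0.4 by mass. We consider both $\kappa_E=0.5$ and $\kappa_E=0.4$.

\subsection{Dependence on the Production Kinematics}

Let $\bm k$ be the total visible momentum of both $Z_B$ decays in the rest frame of the pair. The invisible particles carry $-\bm k$. The pair is created by a scalar field, so the direction of $\bm k$ is isotropic and independent of how the pair was produced.

Consider the cut $\MET>K$. Choose the $y$ axis perpendicular to the beam and to the momentum of the pair. The boost to the laboratory does not change $k_y$, which is uniform on $[-|\bm k|,|\bm k|]$. Writing $a=|\bm k|/K$, we have for $a\ge1$
\begin{equation}
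\Pr\big(|p_y^\text{mis}|>K\big)=g_1(a)\equiv1-\frac1a.\label{e.g1}
\end{equation}
Keeping both transverse components gives a stronger result. We show in Appendix~\ref{a.angle} that, for any momentum of the pair,
\begin{equation}
\Pr\big(\MET>K\big)\ge g_2(a)\equiv0.97\left(1-\frac1{a^2}\right).\label{e.g2}
\end{equation}
We set $g_1=g_2=0$ for $a\le1$. Thus we count only events with $|\bm k|>K$, all of which contain visible glueball decays. Both functions are nondecreasing, and both are concave for $a\ge1$.

\subsection{A Bound on the Acceptance}

Let $g$ be either function, and define
\begin{equation}
n=\frac{k_\text{max}}{K},\qquad u=\frac{\kappa_E\,p-K}{k_\text{max}-K},\qquad
b=\frac12\min\left\{(n-1)\,g(2),\ g\!\left(\frac n2\right)+g\!\left(\frac n2+1\right)\right\}.
\end{equation}
Suppose that $\kappa_Ep>K$ and $n\ge2$. The second condition follows from the first when $\kappa_E\le1/2$. We claim that the fraction $P$ of $Z_BZ_B$ events that pass the cut obeys
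\begin{equation}
\boxed{\;P\ge2B(1-B)\,\mathcal A,\qquad \mathcal A=b\,u\,(2-u).\;}\label{e.bound}
\end{equation}
For $\kappa_Ep\le K$ we set $\mathcal A=0$.

To prove this, let $a$ and $a'$ now denote $k_\parallel/K$ for hadronic decays of the two bosons. The pair is in a state $\sum_\lambda c_\lambda|\lambda,\lambda\rangle$. Each of $a$ and $a'$ is unchanged when its own decay is rotated about the flight axis, so different helicities do not interfere in their joint distribution. It is therefore enough to fix $\lambda$, in which case $a$ and $a'$ are independent.

If only the first boson decays hadronically, then $|\bm k|/K\ge a$, and likewise for the second. If both do, then $|\bm k|/K\ge|a-a'|$, since they move in opposite directions. Using $B^2\ge B(1-B)$, we obtain
\begin{equation}
P\ge B(1-B)\,\langle F\rangle,\qquad F=g(a)+g(a')+g(|a-a'|).\label{e.F}
\end{equation}
Replace $a$ by $\max(a,1)$ and $a'$ by $\max(a',1)$. This does not increase $F$. The variables $t=(a-1)/(n-1)$ and $t'=(a'-1)/(n-1)$ then lie in $[0,1]$, and by Eq.~\eqref{e.moments} each has mean at least $u$. We next show that
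\begin{equation}
F\ge2b\,\min(1,t+t').\label{e.pointwise}
\end{equation}

Take $a\ge a'$, and suppose first that $t+t'\le1$. The line $a-a'=1$ divides this triangular region into two convex polygons. On each of them $F$ is concave and the right side of Eq.~\eqref{e.pointwise} is linear, so it suffices to check the vertices:
\begin{equation}
\begin{array}{c|c|c}
(a,a')&\ t+t'\ &F\\ \hline
(1,1)&0&0\\
(2,1)&1/(n-1)&g(2)\\
(\frac n2+1,\frac n2)&1&\ g(\frac n2+1)+g(\frac n2)\\
(\frac{n+1}2,\frac{n+1}2)&1&2g(\frac{n+1}2)\\
(n,1)&1&g(n)+g(n-1)
\end{array}
\end{equation}
The first three satisfy Eq.~\eqref{e.pointwise} by the definition of $b$. The fourth value of $F$ is at least the third by concavity. The fifth is at least the third by monotonicity, since $n\ge2$.

If $t+t'>1$, lower $a$ and $a'$ by the same amount until $t+t'=1$. Both stay at least 1, because $a-a'\le n-1$. Since $F$ does not increase along the way, the previous case gives $F\ge2b$. This establishes Eq.~\eqref{e.pointwise}.

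Finally, $\min(1,t+t')\ge1-(1-t)(1-t')$. Independence then gives $\langle F\rangle\ge2b\,[1-(1-u)^2]$, and Eq.~\eqref{e.bound} follows from Eq.~\eqref{e.F}.

As an example, take $m_T=700$ GeV, $M=1.5$ TeV, $K=250$ GeV, and $\kappa_E=0.5$. Then $p=653$ GeV, $n=2.81$, and $u=0.169$. With $g_2$ we find $b=0.64$ and $P\ge9.5\%$. Now consider decays in which $P_\text{vis}$ is proportional to the $Z_B$ four-momentum, with $a=2$ in 30.6\% of cases and $a=1$ otherwise. They have the same $\kappa_E$, and give $P=12.7\%$ for a pair with no transverse momentum. At this point, therefore, no bound based on Eq.~\eqref{e.moments} alone can exceed ours by more than about a third.

\section{Existing Constraints and HL-LHC Prospects\label{s.exp}}

The measured Higgs signal strengths are $1.05\pm0.06$ at ATLAS and $1.002\pm0.057$ at CMS~\cite{Nature}. They disfavor the 10\% deficit that accompanies the discovery region of Ref.~\cite{KNV}. We study $m_T$ from 600 GeV, where the deficit is about 7\% and already in some tension with these data, to 1 TeV, where it is 2--3\%.

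\subsection{Heavy Higgs to Twin $Z$ Pairs}

Let $N_K$ be the number of events with glueball decays and $\MET>K$ in a luminosity $\mathcal L$. Define
\begin{equation}
\Omega(M)=\sigma_\text{SM}(M)\,\phi(m_{Z_B}^2/M^2)\,\mathcal A(M),\qquad
\tan\chi=\frac1\gamma\left(1-\frac{m_H^2}{M^2}\right),
\end{equation}
with $\mathcal A$ computed from $g_2$. Then $d\chi=\gamma m_H^2\,ds/[(s-m_H^2)^2+\gamma^2s^2]$. Combining Eqs.~\eqref{e.rate}, \eqref{e.prop}, and \eqref{e.bound}, and using $s^2>(s-m_h^2)^2$, we find
\begin{equation}
N_K\ge0.48\,\mathcal L\,\frac{\sin^2\alpha}{S}\left(1-\frac{m_h^2}{m_H^2}\right)^2\int\frac{d\chi}{\pi}\,\Omega .\label{e.N}
\end{equation}
We integrate only over $1\le M/\text{TeV}\le3$. We also omit the glueballs from twin top, twin bottom, and twin gluon pairs. Both choices lower the count.

For $\sigma_\text{SM}$ we add gluon fusion and vector boson fusion (VBF), starting from rounded values of the 13 TeV narrow-width cross sections of Ref.~\cite{YR4}:
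\begin{equation}
\begin{array}{l|ccccc}
M\text{ [TeV]}&1.0&1.5&2.0&2.5&3.0\\ \hline
\text{gluon fusion, 13 TeV [fb]}&123&9.1&1.1&0.17&0.03\\
\text{VBF, 13 TeV [fb]}&87&23&7.1&2.4&0.83\\
\text{factor for 14 TeV}&1.20&1.28&1.35&1.42&1.50\\
\sigma_\text{SM}\text{ used [fb]}&250&41&11&3.6&1.3
\end{array}
\end{equation}
Up to logarithms, the VBF rate depends only on the ratio of $M$ to the collider energy. A local falloff $M^{-\nu}$ thus implies a gain of $(14/13)^\nu$. Our factors are slightly below this estimate, and we apply them to both processes. As a check, Ref.~\cite{YR1} lists 280 fb at 14 TeV for $M=1$ TeV. Between the entries we interpolate with power laws.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c||c|c|c|c||c|}
\hline
&&\multicolumn{4}{c||}{$m_H$ [TeV]}&any\\
$K$ [GeV], $\kappa_E$&$m_T$ [GeV]&1.2&1.5&2.0&2.5&$m_H\ge2.5$ TeV\\ \hline\hline
&600&30&75&47&28&8.6\\
&700&7&50&33&18&4.2\\
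250, 0.5&800&2&31&24&13&2.2\\
&900&--&17&18&9&1.1\\
&1000&--&6&13&7&--\\ \hline
&600&350&200&93&57&22\\
&700&210&140&60&34&10\\
150, 0.5&800&110&95&42&21&4.9\\
&900&46&63&30&14&2.4\\
&1000&4&40&23&10&1.2\\ \hline
&600&190&130&63&38&14\\
&700&99&89&41&23&6.3\\
150, 0.4&800&40&59&29&15&3.1\\
&900&5&38&21&10&1.5\\
&1000&--&23&16&7&--\\ \hline
\end{tabular}
\end{center}
\caption{\label{t.N}Lower bounds on $N_K$, the event count before vertex reconstruction, for 3000 fb$^{-1}$ at 14 TeV. The last column follows from Eq.~\eqref{e.floor} and the others from Eq.~\eqref{e.N}. A dash marks a bound below one event. The integrals were evaluated by hand, to about 5\% for entries above 10.}
\end{table}

The results appear in Table~\ref{t.N}. To show how an entry is obtained, take $m_T=700$ GeV, $m_H=1.5$ TeV, $K=150$ GeV, and $\kappa_E=0.5$. Then $\sin^2\alpha=0.0514$, $S=5.98$, and $\gamma=0.128$, so the prefactor in Eq.~\eqref{e.N} is $12.2\text{ fb}^{-1}$. The integrand is
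\begin{equation*}
\begin{array}{l|ccccccccccc}
M\text{ [TeV]}&1.0&1.1&1.2&1.3&1.4&1.5&1.6&1.75&2.0&2.5&3.0\\ \hline
\Omega\text{ [fb]}&9.8&18.1&19.2&17.6&15.3&12.9&10.7&8.0&5.0&1.9&0.8\\
\chi&-1.47&-1.42&-1.35&-1.20&-0.86&0&0.76&1.12&1.29&1.37&1.40
\end{array}
\end{equation*}
The trapezoidal rule gives $\int\Omega\,d\chi/\pi=11.5$ fb, and hence 140 events.

\subsection{A Floor at Large Heavy Higgs Mass}

The narrow-width rate vanishes as $m_H$ grows, but Eq.~\eqref{e.rate} does not. For $m_H\ge2.5$ TeV and $M\le3$ TeV we have $s<2m_H^2$, and so $(s-m_H^2)^2\le m_H^4$. In this range Appendix~\ref{a.model} gives $S\cos^2\alpha\le7.5\cos^2\vartheta$. Inserting these bounds and Eq.~\eqref{e.MAB} into Eq.~\eqref{e.prop} yields
\begin{equation}
N_K\ge0.48\,\mathcal L\,\frac{\eta\,\sin^4\vartheta}{32\pi^2v_A^2}\int ds\;\Omega(\sqrt s)\left[1+\left(\frac{7.5\,s\sin^2\vartheta}{32\pi v_A^2}\right)^2\right]^{-1},\label{e.floor}
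\end{equation}
where
\begin{equation}
\eta=\left(1-\frac{m_h^2\cot^2\vartheta}{m_H^2}\right)\left(1-\frac{m_h^2\tan^2\vartheta}{m_H^2}\right).
\end{equation}
Since $\eta$ increases with $m_H$, we may evaluate it at 2.5 TeV. The resulting bound holds for every larger $m_H$, and is the last column of Table~\ref{t.N}. For $m_T=600$ GeV, $K=150$ GeV, and $\kappa_E=0.5$, the prefactor is $0.43\text{ fb}^{-1}\text{TeV}^{-2}$ and the integral is $50\text{ fb TeV}^2$.

At such masses $H$ is broad, with $\gamma=0.56$ already at $m_H=2.5$ TeV and $m_T=600$ GeV. The shape of the peak then depends on how the width is treated. The floor is much less sensitive. It comes from the low energy Goldstone amplitude, which is fixed by the symmetry, and the bracket in Eq.~\eqref{e.floor} changes it by only 8\% at this point. We do assume that no other new states modify the amplitude below 3 TeV.

\subsection{Discovery Reach}

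The number of signal events is $\epsilon N_K$, where $\epsilon$ is the probability that a counted event has at least one accepted DV. This is a detector quantity that we have not computed. It also depends on the glueball multiplicity and boosts.

We choose a benchmark from the ingredients of Ref.~\cite{KNV}. There a vertex survives the material veto with probability 0.55 and the track cuts with probability about 0.9, and the $b\bar b$ branching fraction is about 0.85. The decay must occur at a radius between 4 and 300 mm~\cite{ATLAS17}. For a mean transverse flight distance $\ell$ in mm, this has probability $e^{-4/\ell}-e^{-300/\ell}$, which exceeds 0.6 for $8\le\ell\le310$. If half of the remaining vertices are reconstructed, each $G_0$ is accepted about 13\% of the time. Two such glueballs give $\epsilon\approx0.24$ and three give $0.33$. We take $\epsilon=0.25$.

Following KNV, we require 10 signal events for discovery and 5 for exclusion. These correspond to entries of 40 and 20 in Table~\ref{t.N}. For $K=250$ GeV, ATLAS projects a background of 1.8 events when the rate is scaled with luminosity~\cite{ATLASHL}. The recent ATLAS search~\cite{ATLAS26} accepts events down to $\MET=150$ GeV, with full trigger efficiency above 180 GeV. Our results for $K=150$ GeV assume an efficient trigger at that threshold and a similarly small background at the HL-LHC.

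Interpolating in the table gives the following reach.
\begin{itemize}
\item With the cut used by KNV, $K=250$ GeV, and $\kappa_E=0.5$, discovery extends to $m_T\approx750$ GeV. With this cut the bound is sensitive to $\kappa_E$. At $\kappa_E=0.4$ the largest entry falls to about 20, which guarantees only exclusion.
\item With $K=150$ GeV and $\kappa_E=0.5$, discovery extends to $m_T\approx1$ TeV at $m_H=1.5$ TeV. It extends to $m_H\approx2$ TeV at $m_T=800$ GeV, and beyond 2.5 TeV at $m_T=600$ GeV. The reach in $m_T$ becomes 0.9 TeV if $\kappa_E=0.4$, or 0.8 TeV if instead $\epsilon=0.1$.
\item With $K=150$ GeV and $\kappa_E=0.5$, the floor exceeds five events at $m_T=600$ GeV. A null result would then exclude every $m_H$ above 1.2 TeV. With zero background, where three events suffice, this holds up to $m_T\approx680$ GeV.
\end{itemize}
The last result removes the upper limit on $m_H$ that bounds the reach of resonance searches, whether prompt~\cite{Burdman} or displaced~\cite{KNV,second}. Reference~\cite{second} used other searches and an assumed two-body final state, so we have not compared its contours with ours point by point.

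\subsection{Comparison with the Di-Higgs Channel}

The two channels can be compared without choosing $\epsilon$. In the narrow-width treatment of Ref.~\cite{KNV}, the number of di-Higgs events before any cut is at most
\begin{equation}
N_{hh}=2\mathcal L\,\sigma_\text{SM}(m_H)\sin^2\alpha\;\text{BR}(H\to hh)\,\text{BR}(h\to b\bar b)\,\text{BR}(h\to g_Bg_B).
\end{equation}
Rescaling the SM width to gluons by the twin top coupling gives
\begin{equation}
\text{BR}(h\to g_Bg_B)\approx0.08\,(\alpha_s^B/\alpha_s)^2\tan^2\alpha\,\tan^2\vartheta .
\end{equation}
We allow $(\alpha_s^B/\alpha_s)^2=2$. At $m_T=700$ GeV and $m_H=1.5$ TeV the three branching fractions are then $0.15$, $0.58$, and $5.3\times10^{-4}$, so $N_{hh}=0.6$.

At the same point, with $\kappa_E=0.5$, the twin $Z$ channel retains at least 50 events after the 250 GeV cut. This is more than 80 times the uncut di-Higgs signal. A twin bottom heavier than $m_h/2$ can raise $N_{hh}$ by up to a factor of about six through its loop, which still leaves more than an order of magnitude.

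\subsection{Separating the Heavy and Light Higgs}

Ordinary production of $h$, followed by a decay to glueballs, also gives events with a DV and $\MET$. As in Ref.~\cite{KNV}, our counts treat these neither as signal nor as background. Attributing an excess to $H$ requires a further step.

Let $\bm q_T$ be the total transverse momentum of the displaced decay products, and define
\begin{equation}
M_\perp^2=2\left(|\bm q_T|\,\MET-\bm q_T\cdot\bm p_T^\text{mis}\right).
\end{equation}
If both momenta come from one light Higgs decay, then $M_\perp\le m_h$. In our signal $q_y=-p_y^\text{mis}$. The Cauchy--Schwarz inequality gives $|\bm q_T|\,\MET\ge|q_xp_x^\text{mis}|+q_y^2$, and hence $M_\perp\ge2|p_y^\text{mis}|$. Every event counted by Eq.~\eqref{e.g1} therefore has $M_\perp>2K$, well above $m_h$.

Replacing $g_2$ by $g_1$ in Eq.~\eqref{e.bound} multiplies the bound by
\begin{equation}
\frac{\min\left\{\frac{n-1}4,\ 1-\frac1n-\frac1{n+2}\right\}}{0.97\,\min\left\{\frac{3(n-1)}8,\ 1-\frac2{n^2}-\frac2{(n+2)^2}\right\}}.
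\end{equation}
The minimum of this ratio is 0.68, near $n=2.7$. Thus two thirds of each entry in Table~\ref{t.N} is a lower bound on the count with $M_\perp>2K$. Light Higgs events enter this region through mismeasurement, or through neutrinos in $Zh$, $Wh$, and $t\bar th$ production. The neutrino contribution can be comparable to our signal or larger. It can be normalized with the corresponding charged-lepton events, but we have not estimated the statistical cost of subtracting it.

\section{Conclusion\label{s.con}}

We have shown that twin $Z$ pairs from the heavy Higgs pass a missing energy cut at a guaranteed minimum rate. The bound, Eq.~\eqref{e.bound}, depends on twin hadronization only through the mean visible energy fraction, and does not depend on the production kinematics. Off-shell production gives a floor on the signal, Eq.~\eqref{e.floor}, that persists for arbitrarily large $m_H$. In that limit an excess would reveal the twin gauge bosons and not a resonance.

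For $\kappa_E=0.5$ and $\epsilon=0.25$, the HL-LHC discovery reach in $m_T$ grows from at most 520 GeV in the di-Higgs channel to about 750 GeV with the same cut, and to 1 TeV with a 150 GeV cut. These figures are projections that depend on the stated benchmarks, on a glueball decay length near 10 mm, and on a small background. A detector study of the vertex efficiency and background could be combined directly with Table~\ref{t.N}.

\appendix

\section{Model Details\label{a.model}}

The scalar potential is
\begin{align}
V={}&-\mu^2\left(|H_A|^2+|H_B|^2\right)+\lambda\left(|H_A|^2+|H_B|^2\right)^2\nonumber\\
&+m^2\left(|H_A|^2-|H_B|^2\right)+\delta\left(|H_A|^4+|H_B|^4\right).
\end{align}
Setting $|H_i|^2=(v_i+h_i)^2/2$, the mass matrix at the minimum has entries
\begin{equation}
\mathcal M^2_{AA}=2(\lambda+\delta)v_A^2,\qquad\mathcal M^2_{BB}=2(\lambda+\delta)v_B^2,\qquad\mathcal M^2_{AB}=2\lambda v_Av_B.
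\end{equation}
Its trace gives $\mathcal M^2_{AA}=(m_H^2+m_h^2)\sin^2\vartheta$. Equating this to $m_h^2\cos^2\alpha+m_H^2\sin^2\alpha$ yields Eq.~\eqref{e.alpha}. Its determinant gives
\begin{align}
(\mathcal M^2_{AB})^2&=\sin^2\alpha\cos^2\alpha\,(m_H^2-m_h^2)^2\nonumber\\
&=\sin^2\vartheta\cos^2\vartheta\,(m_H^2-m_h^2\cot^2\vartheta)(m_H^2-m_h^2\tan^2\vartheta).\label{e.MAB}
\end{align}
The off-diagonal entry of $(s-\mathcal M^2)^{-1}$ is Eq.~\eqref{e.prop} at zero width.

The third derivatives of the potential are $V_{AAA}=3\mathcal M^2_{AA}/v_A$ and $V_{AAB}=\mathcal M^2_{AB}/v_A$, together with $A\leftrightarrow B$. In the mass basis,
\begin{equation}
V_{Hhh}=\sin\alpha\cos\alpha\,(m_H^2+2m_h^2)\left(\frac{\cos\alpha}{v_A}+\frac{\sin\alpha}{v_B}\right).
\end{equation}
Let $r_X=m_X^2/m_H^2$ and $\psi(r)=12r(1-4r)^{3/2}$, with $\phi=\psi=0$ below threshold. The tree-level two-body widths add up to Eq.~\eqref{e.prop}, with
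\begin{align}
S&=\phi(r_{Z_B})+2\phi(r_{W_B})+\psi(r_T)+\frac{\tan^2\alpha}{\tan^2\vartheta}\big[\phi(r_Z)+2\phi(r_W)+\psi(r_t)+\zeta\big],\label{e.S}\\
\zeta&=\cos^2\alpha\,(\cos\alpha+\sin\alpha\tan\vartheta)^2(1+2r_h)^2\sqrt{1-4r_h}.
\end{align}
The term with $\zeta$ is the decay $H\to hh$. The omitted twin bottom term changes $S$ by less than 5\% in Table~\ref{t.N}.

The sum of the first three terms in Eq.~\eqref{e.S} depends only on $r_T$, and has a maximum of 3.23 near $r_T=0.06$. For $m_H\ge2.5$ TeV the square bracket is below 4.05 and $\cos^2\alpha\le1.003\cos^2\vartheta$. Since $\alpha\le\vartheta$, it follows that $S\cos^2\alpha\le7.5\cos^2\vartheta$.

\section{The Angular Bound\label{a.angle}}

Here we prove Eq.~\eqref{e.g2}. Boosts along the beam do not affect $\MET$, so let the pair move along the transverse $x$ axis with velocity $\beta$. In its rest frame the invisible system has energy $E_I$ and momentum $|\bm k|\,\hat{\bm n}$, with $\hat{\bm n}$ isotropic. In the laboratory,
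\begin{equation}
p_x^\text{mis}=\frac{\beta E_I+|\bm k|n_x}{\sqrt{1-\beta^2}},\qquad p_y^\text{mis}=|\bm k|n_y.
\end{equation}
Let $\rho=K/|\bm k|<1$ and $d=\beta E_I/|\bm k|$. An event can fail the cut only if $(n_x+d)^2+n_y^2\le\rho^2$.

The variable $n_y$ is uniform on $[-1,1]$. Given $n_y$, we have $n_x=R\cos\varphi$, where $R=(1-n_y^2)^{1/2}$ and $\varphi$ is uniform. Failure requires $|n_y|\le\rho$, and confines $n_x$ to an interval of length $2w$, with $w=(\rho^2-n_y^2)^{1/2}$. The density of $n_x$ is even and convex on $(-R,R)$. Such an interval therefore has the largest probability when it ends at $R$, where the probability is $(2/\pi)\arcsin\sqrt{w/R}$. Setting $n_y=\rho y$, we find for every $d$
\begin{equation}
P_\text{fail}\le\frac{2\rho}{\pi}\int_0^1dy\,\arcsin\omega,\qquad\omega^4=\frac{\rho^2(1-y^2)}{1-\rho^2y^2}.
\end{equation}

The series of $\arcsin\omega$ has positive coefficients. With $c=2/\pi$, this implies $c\arcsin\omega\le c\,\omega+(1-c)\,\omega^3$ on $[0,1]$. The integral $\int_0^1dy\,(1-y^2)/(1-\rho^2y^2)$ is convex in $\rho^2$, and equals $2/3$ at $\rho=0$ and 1 at $\rho=1$. It is thus at most $1-D/3$, where $D=1-\rho^2$. Jensen's inequality and the concavity of fractional powers then give
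\begin{equation}
\int_0^1\omega\,dy\le\rho^{1/2}\left(1-\frac D{12}\right),\qquad\int_0^1\omega^3\,dy\le\rho^{3/2}\left(1-\frac D4\right).
\end{equation}
Writing $z=\sqrt\rho$ and collecting terms,
\begin{equation}
P_\text{fail}\le\rho^2+D\,z^3Q(z),\qquad Q(z)=\frac{c-(1-c)z}{(1+z)(1+z^2)}-\frac c{12}-\frac{(1-c)z^2}{4}.
\end{equation}
The function $Q$ is decreasing. On an interval $[z_1,z_2]$ we therefore have $z^3Q(z)\le\max\{0,z_2^3Q(z_1)\}$. On a grid of spacing 0.05 the largest such value is 0.0293, reached on $[0.55,0.60]$ and $[0.60,0.65]$. Hence $1-P_\text{fail}\ge0.97D$, which is Eq.~\eqref{e.g2}.

\end{document}
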